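\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\DP}{DP}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddd}{{\bf d}}
\newcommand{\uuu}{{\bf u}}
\newcommand{\vvv}{{\bf v}}
\newcommand{\www}{{\bf w}}
\newcommand{\xxx}{{\bf x}}
\newcommand{\yyy}{{\bf y}}

\numberwithin{equation}{section}

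\begin{document}

\title{The largest Gromov--Witten invariants of the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $0<k<n$, the Schubert classes in the quantum cohomology ring of the
Grassmannian $\Gr(k,n)$ are indexed by partitions in a rectangle, or by
$k$-element subsets of $\ZZ_n$.
First, we prove that the quantum product of two Schubert classes increases,
coefficient by coefficient, when the two partitions are replaced by their
union and their intersection. This extends the inequality of Lam, Postnikov
and Pylyavskyy for Schur functions to Gromov--Witten invariants of all degrees.
Second, we show that every product of Schubert classes is dominated by one in
which all factors but one are rotations of the evenly spaced set
$\{\lfloor in/k\rfloor\}$. When $k$ and $n$ are coprime, the last factor is
such a rotation too. This identifies the largest Gromov--Witten invariant of
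$\Gr(k,n)$, unless both $\gcd(k,n)$ and $n/\gcd(k,n)$ are even.
As a special case, the evenly spaced set maximizes the volume of the descent
polytope among sets of a given size. We also show that it maximizes the
$f$-vector.
\end{abstract}

\section{Introduction}
\label{section_introduction}

Let $\beta(S)$ be the number of permutations of $[N]=\{1,\ldots,N\}$ whose
descent set is $S$. By a theorem of Niven and de Bruijn~\cite{de_Bruijn,Niven},
this number is largest when $S$ alternates. Ehrenborg and
Mahajan~\cite{Ehrenborg_Mahajan} found the maximum for a given number of runs.
Chebikin and Ehrenborg~\cite{Chebikin_Ehrenborg} viewed $\beta(S)/N!$ as the
volume of the descent polytope, proved that the alternating set maximizes the
$f$-vector as well, and asked which other inequalities extend in this way.
For a given number of descents, McNamara and Pylyavskyy conjectured that the
evenly spaced set is optimal in a strong sense: for every shape it is the most
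frequent descent set among the standard Young tableaux of that shape;
see~\cite{McNamara_van_Willigenburg} for the conjecture
and~\cite{Tom_van_Willigenburg} for special cases.

These tableau numbers are among the degree zero Gromov--Witten invariants of
the Grassmannian $\Gr(k,n)$, where $k=|S|+1$ and $n=N+1$. In this paper we show
that evenly spaced sets govern the extremal problem for {\em all}
Gromov--Witten invariants of the Grassmannian. Index the Schubert classes by
$k$-element subsets of $\ZZ_n$, and let
$$ B=\{\lfloor in/k\rfloor \ :\ 0\leq i\leq k-1\}. $$
For $n=2k$ and $n=2k+1$ this is the alternating set. When $k$ and $n$ are
coprime, we prove that every quantum product of $m\geq 2$ Schubert classes is
bounded, in every coefficient, by a product of $m$ rotations of $B$. For
general $k$ and $n$, one of the $m$ factors may have to be perturbed; see
Theorem~\ref{theorem_main}. We determine the number of elements to perturb, but
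not always their positions. This suffices to locate the largest Gromov--Witten
invariant unless $\gcd(k,n)$ and $n/\gcd(k,n)$ are both even; see
Corollary~\ref{corollary_largest}. The same number is the largest fusion
coefficient of $\mathfrak{sl}_k$ at level $n-k$, since the two families of
structure constants agree up to relabeling~\cite{Korff_Stroppel,Witten}.

The main tool is an inequality. Lam, Postnikov and Pylyavskyy~\cite{LPP} proved
that $s_{\lambda\vee\mu}s_{\lambda\wedge\mu}-s_\lambda s_\mu$ is Schur
positive, and deduced a conjecture of Okounkov~\cite{Okounkov}.
For recent proofs and extensions see~\cite{CCPS,Le_Nguyen,NNW}.
Schur positivity does not pass to quantum cohomology, because the reduction
rule has signs~\cite{BCF}. We prove that the difference is positive already in
the homology of the affine Grassmannian; see Theorem~\ref{theorem_affine}.
The quantum inequality follows, and so does a quantum version of Okounkov's
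inequality; see Corollaries~\ref{corollary_quantum}
and~\ref{corollary_Okounkov}. To our knowledge these statements are new. The
proof realizes the difference as an effective cycle, built from triangular
matrices of square zero.

Pak, Panova and Yeliussizov~\cite{PPY} used the classical inequality to
restrict where the largest Littlewood--Richardson coefficients occur. We use
the quantum inequality in the same spirit. The additional ingredient is the
cyclic symmetry of quantum cohomology, which lets us apply the inequality in
every relative position of the two factors.

We then return to descent sets. The inequality conjectured by McNamara and
Pylyavskyy is one case of our result; see Corollary~\ref{corollary_ribbon}.
A separate argument shows that the same set maximizes the $f$-vector of the
descent polytope; see Theorem~\ref{theorem_f_vector}.

The last section lists some questions that remain open.

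\section{A family of positive symmetric functions}
\label{section_positive}

Fix $n\geq 2$. Let $h_r$ be the complete symmetric function, with $h_0=1$ and
$h_r=0$ for $r<0$, and let $\Lambda_n=\ZZ[h_1,\ldots,h_{n-1}]$. This ring has a
basis of $(n-1)$-Schur functions~\cite{Lapointe_Morse}. Call an element of
$\Lambda_n$ \emph{positive} if its coefficients in this basis are non-negative.
We use the basis only through Theorems~\ref{theorem_Lam}
and~\ref{theorem_Peterson}.

The affine Grassmannian $\GG$ consists of the $\CC[[t]]$-lattices in
$\CC((t))^n$. Let $L_0=\CC[[t]]^n$. The map $\gamma\mapsto\gamma L_0$
identifies $\GG$ with the group of based polynomial loops in the unitary group
$U(n)$; see~\cite[Chapter~8]{Pressley_Segal}. Hence $H_*(\GG)$ is a ring. The
lattices of codimension one in $L_0$ form a projective space $\PP$ of dimension
$n-1$. Let $\eta_r\in H_*(\GG)$ be the class of an $r$-dimensional linear
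subspace of $\PP$.

\begin{theorem}
\label{theorem_Lam}
{\rm (a) (Bott~\cite{Bott}, Lam~\cite{Lam})}
We have $H_*(\GG)=\ZZ[\eta_0^{\pm1},\eta_1,\ldots,\eta_{n-1}]$, and the
homomorphism to $\Lambda_n$ given by $\eta_r\mapsto h_r$ sends every Schubert
class to an $(n-1)$-Schur function.

{\rm (b) (Kumar--Nori~\cite{Kumar_Nori})}
The class of a projective subvariety of $\GG$ is a non-negative combination of
Schubert classes.
\end{theorem}

These results are usually stated for one connected component of $\GG$. The
components are identified by a translation that preserves Schubert varieties
and acts on homology as multiplication by $\eta_0$. The use of part~(b) to
prove positivity for symmetric functions goes back to
Lam~\cite{Lam_positivity}.

Let $\BB$ be the group of invertible lower triangular $m\times m$ matrices, and
let $\TT$ be its diagonal torus, with characters $z_1,\ldots,z_m$. The group
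$\BB$ acts by conjugation on the space $\nn$ of strictly lower triangular
matrices, and the entry in position $(b,a)$ has weight $z_b-z_a$.
A $\TT$-stable subvariety of a representation of $\TT$ has a
\emph{multidegree} in $\ZZ[z_1,\ldots,z_m]$, namely its equivariant cohomology
class. The multidegree is additive on cycles and constant in flat families. For
a complete intersection it is the product of the weights of the equations.

For a sequence $c=(c_1,\ldots,c_m)$ with $0\leq c_1\leq\cdots\leq c_m\leq n-1$,
define a linear map $\Phi_c:\ZZ[z_1,\ldots,z_m]\to\Lambda_n$ by
$$ \Phi_c(z_1^{a_1}\cdots z_m^{a_m})=h_{c_1-a_1}\cdots h_{c_m-a_m}. $$

\begin{theorem}
\label{theorem_positive}
If $P$ is the multidegree of a $\BB$-stable subvariety $Y$ of $\nn$, then
$\Phi_c(P)$ is positive.
\end{theorem}
\begin{proof}
Let $\LL$ be the variety of chains of lattices
$L_0\supset L_1\supset\cdots\supset L_m$ with $\dim L_{j-1}/L_j=1$. It is an
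iterated bundle of projective spaces of dimension $n-1$. Let $\pi:\LL\to\GG$
send a chain to $L_m$, and let $\xi_j$ be the first Chern class of the line
bundle $L_{j-1}/L_j$. Consider the homology class
$$ \alpha=P(\xi_1,\ldots,\xi_m)\cdot\prod_{j=1}^m\xi_j^{\,n-1-c_j}\cap[\LL]. $$

We first compute $\pi_*\alpha$. View the points of $\PP$ as loops. Setting
$L_j=\gamma_1\cdots\gamma_jL_0$ defines a homeomorphism from $\PP^m$ to $\LL$.
Under it, $\pi$ becomes multiplication of loops, and $\xi_j$ becomes the
hyperplane class of the $j$th factor. Hence $\xi_j^n=0$, the monomial
$\prod_j\xi_j^{n-1}$ has integral $1$, and
$$ \pi_*\alpha=\sum_{0\leq r_1,\ldots,r_m\leq n-1}
   \Big(\int_\alpha\xi_1^{r_1}\cdots\xi_m^{r_m}\Big)\cdot
   \eta_{r_1}\cdots\eta_{r_m}. $$
The integral is the coefficient of $z_1^{c_1-r_1}\cdots z_m^{c_m-r_m}$ in $P$.
Thus the image of $\pi_*\alpha$ in $\Lambda_n$ is $\Phi_c(P)$. By
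Theorem~\ref{theorem_Lam}, it is enough to show that $\alpha$ is either zero or
the class of a subvariety of $\LL$.

Let $M$ be the space of $m\times n$ matrices, with columns numbered
$0,\ldots,n-1$, on which $\BB$ acts by left multiplication. Let
$U\subseteq\nn\times M$ be the open set of pairs $(X,A)$ such that the columns
of $A$ generate $\CC^m$ as a $\CC[X]$-module. Such a pair defines a surjection
$L_0\to\CC^m$ under which $t$ acts as $X$. Let $L_j$ be the preimage of the
span of the unit vectors $e_{j+1},\ldots,e_m$. In this way $U$ is identified
with the set of chains in $\LL$ together with a basis of $L_0/L_m$ adapted to
the chain. Hence $U\to\LL$ is a principal $\BB$-bundle, and the character $z_j$
gives the line bundle $L_{j-1}/L_j$. Consequently, if $Z$ is a $\BB$-stable
subvariety of $\nn\times M$, then $(Z\cap U)/\BB$ is a closed, possibly empty,
subvariety of $\LL$. Its class is the multidegree of $Z$ evaluated at
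$z_j=\xi_j$.

Let $M_c\subseteq M$ be defined by $A_{jr}=0$ for $r>c_j$. This subspace is
$\BB$-stable because $c$ is weakly increasing, and its multidegree is
$\prod_jz_j^{n-1-c_j}$. The choice $Z=Y\times M_c$ gives the class $\alpha$.
\end{proof}

\section{The cycles $C_\eps$}
\label{section_cycles}

From now on $m=2k$. A \emph{coloring} is a sequence $\eps\in\{+1,-1\}^{2k}$
with $k$ entries of each sign. Define
$$ V_\eps=\prod_{a<b,\ \eps_a=\eps_b}(z_b-z_a). $$
A non-crossing perfect matching of $[2k]$ is \emph{compatible} with $\eps$ if
every arc joins two opposite signs.

In this section we write $V_\eps$ as a sum of multidegrees indexed by
compatible matchings. The varieties that occur are orbital varieties, and their
multidegrees are Joseph polynomials~\cite{Hotta,Joseph}. Their relation to
non-crossing matchings is known; see~\cite{Di_Francesco_Zinn-Justin,RTVZ}. The
formula parallels the Temperley--Lieb expansion of Rhoades and
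Skandera~\cite{Rhoades_Skandera} used in~\cite{LPP}. We give a direct proof of
the version that we need, by letting two eigenvalues collide as in the fusion
of Mirkovi\'c--Vilonen cycles~\cite{BKK}.

Consider the pairs $(X,s)$, where $s\in\CC$ is non-zero and $X$ is a lower
triangular matrix with
\begin{equation}
X^2=s^2\cdot{\rm Id}\qquad\mbox{and}\qquad X_{aa}=s\eps_a\ \mbox{ for all }a.
\label{equation_family}
\end{equation}
Let $\XX_\eps$ be the closure of this set. Let $C_\eps$ be the divisor of the
function $s$ on $\XX_\eps$, that is, the fiber over $s=0$ with its
multiplicities.

\begin{lemma}
\label{lemma_multidegree}
The cycle $C_\eps$ has dimension $k^2$ and multidegree $V_\eps$. Its components
are $\BB$-stable subvarieties of $\{X\in\nn : X^2=0\}$.
\end{lemma}
\begin{proof}
Let $O$ be the fiber over $s=1$. For $a<b$, the entry $(b,a)$ of
$X^2={\rm Id}$ reads
$$ (\eps_a+\eps_b)X_{ba}+\sum_{a<i<b}X_{bi}X_{ia}=0. $$
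When $\eps_a=\eps_b$, this expresses $X_{ba}$ in terms of entries closer to the
diagonal. These $k(k-1)$ equations cut out transversally an affine space of
dimension $k^2$ containing $O$. The set $O$ is closed and contains the
$\BB$-orbit of $\diag(\eps)$, which has dimension $k^2$. Hence $O$ is this
affine space. By scaling, $\XX_\eps$ is irreducible of dimension $k^2+1$.

Subtracting $s\cdot\diag(\eps)$ from $X$ embeds $\XX_\eps$ as a $\TT$-stable
subvariety of $\nn\times\CC$, flat over $\CC$. The fiber over $1$ is a complete
intersection of multidegree $V_\eps$, so $C_\eps$ has the same multidegree.
The last statement holds because $\BB$ is connected and
preserves~\eqref{equation_family}.
\end{proof}

For $1\leq i<2k$, let $\Omega_i$ be the set of lower triangular matrices with
$X_{i+1,i}\neq0$. Let $G_i\cong\CC^{2k-2}$ be the set of lower triangular
matrices with unit diagonal whose other non-zero entries lie in row $i$ or in
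column $i+1$. For lower triangular matrices $X'$ of size $2k-2$ and $X''$ of
size $2$, write $X'\oplus X''$ for the direct sum in which $X''$ occupies the
rows and columns $i$ and $i+1$. For $g\in G_i$ and $X''_{21}\neq 0$, set
$$ \Theta(g,X'',X')=g\cdot(X'\oplus X'')\cdot g^{-1}. $$
Let $\eps^{(i)}$ denote $\eps$ with the entries $i$ and $i+1$ deleted.

\begin{lemma}
\label{lemma_local}
The map $\Theta$ is a closed embedding into $\Omega_i$. If $\eps_i=\eps_{i+1}$,
then $C_\eps$ does not meet $\Omega_i$. Otherwise the restriction of $C_\eps$
to $\Omega_i$ is the cycle
$$ \Theta\left(G_i\times
   \left\{\begin{pmatrix}0&0\\ u&0\end{pmatrix} : u\neq0\right\}
   \times C_{\eps^{(i)}}\right). $$
\end{lemma}
\begin{proof}
For $X\in\Omega_i$, put $u=X_{i+1,i}$ and let $g(X)\in G_i$ be the matrix with
columns
$$ f_a=e_a-\frac{X_{i+1,a}}{u}\,e_i\ \ (a<i),\qquad
   f_{i+1}=\frac{Xe_i-X_{ii}e_i}{u}, $$
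and $f_a=e_a$ for all other $a$.

Suppose that $X=\Theta(g,X'',X')$. Since $ge_i=e_i$, we have
$Xe_i=X''_{11}e_i+X''_{21}\,ge_{i+1}$. Hence $u=X''_{21}$ and
$ge_{i+1}=f_{i+1}$. Row $i+1$ of $g$ is the coordinate function $e_{i+1}^*$, so
$e_{i+1}^*(Xge_a)=0$ for $a<i$. This gives $ge_a=f_a$. Thus $g=g(X)$, and
$\Theta$ has a regular left inverse on $\Omega_i$. It is therefore a closed
embedding.

Conversely, suppose that $X\in\Omega_i$ and that $X^2$ is scalar. The span of
$f_i$ and $f_{i+1}$ is the span of $e_i$ and $Xe_i$, so it is $X$-stable. The
other vectors $f_a$ span the common kernel of $e_{i+1}^*$ and
$e_{i+1}^*\circ X$, which is also $X$-stable. Hence $g(X)^{-1}Xg(X)$ has the
form $X'\oplus X''$, and $X$ is in the image of $\Theta$.

Conjugation by $g$ does not change the diagonal. So for $s\neq0$, the matrix
$\Theta(g,X'',X')$ satisfies~\eqref{equation_family} exactly when $X'$
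satisfies it for $\eps^{(i)}$, the diagonal of $X''$ is $(s\eps_i,s\eps_{i+1})$,
and $us(\eps_i+\eps_{i+1})=0$. If $\eps_i=\eps_{i+1}$, there are no solutions.
Otherwise, taking closures shows that $\Theta$ identifies the part of
$\XX_\eps$ lying in $\Omega_i\times\CC$ with
$G_i\times(\CC-\{0\})\times\XX_{\eps^{(i)}}$. The lemma follows by taking the
divisor of $s$.
\end{proof}

\begin{theorem}
\label{theorem_multiplicity}
Let $Y$ be a component of one of the cycles $C_\eps$. Then there is a
non-crossing matching $\tau$ such that, for every coloring $\eps$, the
multiplicity of $Y$ in $C_\eps$ is $1$ if $\tau$ is compatible with $\eps$, and
$0$ otherwise.
\end{theorem}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $k\geq1$. We claim
that $Y$ meets some $\Omega_i$.

By a theorem of Spaltenstein~\cite{Spaltenstein}, a nilpotent conjugacy class
meets $\nn$ in half of its dimension. The class of matrices of square zero and
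rank $r$ has dimension $2r(2k-r)\leq2k^2$. Hence the variety
$\{X\in\nn:X^2=0\}$ has dimension at most $k^2$.

Suppose that $X_{i+1,i}$ vanishes on $Y$. The minimal parabolic subgroup
$P_i\supset\BB$ preserves the subspace $\{X\in\nn:X_{i+1,i}=0\}$. Thus
$P_i\cdot Y$ is an irreducible subset of $\{X\in\nn:X^2=0\}$ containing $Y$,
and by dimension it equals $Y$. If this held for all $i$, then $Y$ would be a
$\GL_{2k}$-stable subset of $\nn$, and so $Y=\{0\}$. This contradicts
$\dim Y=k^2$ and proves the claim.

Choose $i$ such that $Y$ meets $\Omega_i$. By Lemma~\ref{lemma_local},
$Y\cap\Omega_i$ comes from a component $Y'$ of one of the cycles for $k-1$.
Moreover, for every $\eps$, the multiplicity of $Y$ in $C_\eps$ is $0$ if
$\eps_i=\eps_{i+1}$, and is the multiplicity of $Y'$ in $C_{\eps^{(i)}}$
otherwise. Take the matching for $Y'$ and insert the arc $\{i,i+1\}$.
\end{proof}

\begin{example}
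{\rm
For $k=2$, the cycle $C_{++--}$ is the subspace $X_{21}=X_{43}=0$. The cycle
$C_{+-+-}$ has one more component, given by
$X_{32}=X_{42}X_{21}+X_{43}X_{31}=0$. On multidegrees this is the identity
$$ (z_3-z_1)(z_4-z_2)=(z_2-z_1)(z_4-z_3)+(z_3-z_2)(z_4-z_1). $$
}
\end{example}

\section{An inequality for the quantum product}
\label{section_quantum}

Fix $0<k<n$. To a subset $I=\{i_1<\cdots<i_k\}$ of $\{0,\ldots,n-1\}$,
associate the partition with parts $i_1,i_2-1,\ldots,i_k-k+1$. This is a
bijection with the partitions in the $k\times(n-k)$ rectangle, and we use the
two kinds of indices interchangeably. The intersection $\lambda\wedge\mu$ and
the union $\lambda\vee\mu$ of two diagrams correspond to the entrywise minimum
and maximum of the two sets. The Jacobi--Trudi identity reads
\begin{equation}
s_I=\det(h_{i_a-b+1})_{1\leq a,b\leq k}
   =\Phi_{(i_1,\ldots,i_k)}\Big(\prod_{a<b}(z_b-z_a)\Big).
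\label{equation_Jacobi_Trudi}
\end{equation}

\begin{theorem}
\label{theorem_affine}
For partitions $\lambda$ and $\mu$ in the $k\times(n-k)$ rectangle, the
difference
$$ s_{\lambda\vee\mu}\cdot s_{\lambda\wedge\mu}-s_\lambda\cdot s_\mu $$
is a non-negative combination of $(n-1)$-Schur functions.
\end{theorem}
\begin{proof}
Merge the sets $I$ and $J$ of $\lambda$ and $\mu$ into a weakly increasing
sequence $c$ of length $2k$. Let $\eps$ be $+1$ on the entries from $I$ and
$-1$ on those from $J$. By~\eqref{equation_Jacobi_Trudi} we have
$\Phi_c(V_\eps)=s_\lambda s_\mu$.

View $\eps$ as a path with steps $\pm1$ starting at height $0$, and let $\eps'$
be obtained by reflecting the parts of the path that lie below $0$. Each
initial segment of $\eps'$ has as many plus signs as the same segment of $\eps$
has of its more frequent sign. Thus the $a$th plus sign of $\eps'$ is at the
earlier of the positions of the $a$th plus sign and the $a$th minus sign of
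$\eps$, and the $a$th minus sign of $\eps'$ is at the later one. Hence
$\Phi_c(V_{\eps'})=s_{\lambda\wedge\mu}s_{\lambda\vee\mu}$.

Let $\tau$ be compatible with $\eps$. The entries strictly inside an arc of
$\tau$ sum to zero, so the two ends of the arc are steps between the same two
heights. Either both are reflected or neither is, and so $\tau$ is compatible
with $\eps'$. By Theorem~\ref{theorem_multiplicity}, the cycle
$C_{\eps'}-C_\eps$ is effective. By Lemma~\ref{lemma_multidegree}, it follows
that $V_{\eps'}-V_\eps$ is a sum of multidegrees of $\BB$-stable subvarieties
of $\nn$. Now apply Theorem~\ref{theorem_positive}.
\end{proof}

For large $n$ the $(n-1)$-Schur functions of a given degree are the Schur
functions, and we recover the theorem of~\cite{LPP} for straight shapes.

The quantum cohomology ring $QH^*(\Gr(k,n))$ has a $\ZZ[q]$-basis of Schubert
classes $\sigma_\lambda$, where $\sigma_\lambda$ has degree $|\lambda|$ and $q$
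has degree $n$. Let $\nu^\vee$ be the complement of $\nu$ in the rectangle. The
\emph{Gromov--Witten invariant} $\langle\lambda,\mu,\nu\rangle$ is the
coefficient of $q^d\sigma_{\nu^\vee}$ in $\sigma_\lambda\sigma_\mu$, where
\begin{equation}
|\lambda|+|\mu|+|\nu|=k(n-k)+dn.
\label{equation_degree}
\end{equation}
It is zero if there is no such integer $d\geq0$. These numbers are non-negative
and symmetric in their three arguments. For $d=0$ they are the
Littlewood--Richardson coefficients. The following form of Peterson's theorem
is due to Lapointe and Morse~\cite{Lapointe_Morse}; see
also~\cite{Lam_Shimozono}. The statement about $s_\lambda$ is Bertram's
Giambelli formula~\cite{Bertram}.

\begin{theorem}
\label{theorem_Peterson}
The ring homomorphism $\Lambda_n\to QH^*(\Gr(k,n))$ given by
$h_r\mapsto\sigma_{(r)}$ for $r\leq n-k$ and $h_r\mapsto0$ for $n-k<r<n$ sends
$s_\lambda$ to $\sigma_\lambda$ for every $\lambda$ in the rectangle. It sends
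every $(n-1)$-Schur function to zero or to an element of the form
$q^d\sigma_\nu$.
\end{theorem}

Since $d$ is determined by~\eqref{equation_degree}, we lose nothing by setting
$q=1$, and we do so from now on. Degrees are then taken modulo $n$. Write
$f\leq f'$ if $f'-f$ is a non-negative combination of Schubert classes. This
order is preserved under multiplication by a Schubert class.
Theorems~\ref{theorem_affine} and~\ref{theorem_Peterson} give the following.

\begin{corollary}
\label{corollary_quantum}
In the quantum cohomology ring we have
$\sigma_\lambda\sigma_\mu\leq\sigma_{\lambda\vee\mu}\sigma_{\lambda\wedge\mu}$.
That is, for all $\nu$,
$$ \langle\lambda,\mu,\nu\rangle\leq
   \langle\lambda\vee\mu,\lambda\wedge\mu,\nu\rangle. $$
\end{corollary}

\section{The evenly spaced set $B$}
\label{section_maximum}

We now regard the sets $I$ as subsets of $\ZZ_n$. The class
$\omega=\sigma_{(1^k)}$ has degree $k$ and acts by rotation:
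$\omega\cdot\sigma_I=\sigma_{I+1}$; see~\cite{Agnihotri_Woodward,Postnikov}.

A \emph{periodic sequence} is a strictly increasing map $p:\ZZ\to\ZZ$ with
$p(i+k)=p(i)+n$. Its values modulo $n$ form a $k$-element set, whose class we
denote by $\sigma_p$. The degree of $\sigma_p$ is
$p(1)+\cdots+p(k)-\binom{k}{2}$ modulo $n$. A \emph{translate} of $p$ is a
sequence $i\mapsto p(i+a)+b$, and its class is $\omega^b\sigma_p$. Let
$p\wedge p'$ and $p\vee p'$ be the pointwise minimum and maximum. We say that
$p$ and $p'$ \emph{cross} if $p-p'$ takes both positive and negative values.
Finally, set
$$ \var(p)=\sum_{i=1}^k\bar p(i)^2-\frac1k\Big(\sum_{i=1}^k\bar p(i)\Big)^2,
   \qquad\mbox{where }\ \bar p(i)=p(i)-\frac{in}{k}. $$
This quantity is the same for all translates of $p$, so it takes only finitely
many values.

\begin{lemma}
\label{lemma_crossing}
If $p$ and $p'$ cross, then
$\sigma_p\sigma_{p'}\leq\sigma_{p\wedge p'}\sigma_{p\vee p'}$ and
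$$ \var(p\wedge p')+\var(p\vee p')<\var(p)+\var(p'). $$
\end{lemma}
\begin{proof}
Choose $i$ with $p(i-1)<p'(i-1)$ and $p(i)\geq p'(i)$, and let $a=p'(i)$. Then
both sequences take values in $[a,a+n-1]$ at the indices $i,\ldots,i+k-1$.
Apply Corollary~\ref{corollary_quantum} to $p-a$ and $p'-a$, and multiply by
$\omega^{2a}$. This proves the first inequality.

Passing to the minimum and the maximum preserves the total sum of squares, and
it preserves $\sum\bar p+\sum\bar p'$. The distance between the two sums
increases from $|\sum(p-p')|$ to $\sum|p-p'|$. This proves the second
inequality.
\end{proof}

Suppose that the translate $p''(i)=p'(i+a)+b$ crosses $p$. We may then replace
the pair $(p,p')$ by
\begin{equation}
\big(p\wedge p'',\ (p\vee p'')-b\big).
\label{equation_move}
\end{equation}
By Lemma~\ref{lemma_crossing}, this move weakly increases the product of the
two classes and preserves its degree. It strictly decreases the sum of the
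variances, so every sequence of moves terminates. As a first application we
follow the argument of~\cite{LPP} for Okounkov's inequality.

\begin{corollary}
\label{corollary_Okounkov}
In the quantum cohomology ring we have
$\sigma_\lambda\sigma_\mu\leq
\sigma_{\lfloor(\lambda+\mu)/2\rfloor}\,\sigma_{\lceil(\lambda+\mu)/2\rceil}$.
\end{corollary}
\begin{proof}
Let $p(1),\ldots,p(k)$ and $p'(1),\ldots,p'(k)$ be the sets of $\lambda$ and
$\mu$. Apply only moves with $a=0$. They preserve $p+p'$, and when they
terminate the values of $p-p'$ differ by at most one. Adding a constant to $p$
and subtracting it from $p'$ does not change the product. Hence we may assume
that $p-p'$ takes values in $\{0,1\}$ or in $\{-1,0\}$. The two sequences are
then the floor and the ceiling of $(p+p')/2$.
\end{proof}

Let $g=\gcd(k,n)$, and recall the set
$B=\{\lfloor in/k\rfloor:0\leq i\leq k-1\}$. It contains the $g$ multiples of
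$n/g$, and $B+n/g=B$. For $E\subseteq\ZZ_g$, let $B_E$ be obtained from $B$ by
replacing $en/g$ with $en/g-1$ for each $e\in E$. Summing the floors shows that
the partition of $B$ has size
\begin{equation}
\deg B=\frac{k(n-k)-n+g}{2}.
\label{equation_size}
\end{equation}
The degree of $\sigma_{B_E}$ is $\deg B-|E|$. We can now state our main result.

\begin{theorem}
\label{theorem_main}
Let $I_1,\ldots,I_m$ be $k$-element subsets of $\ZZ_n$, where $m\geq2$. Then
there are an integer $j$ and a proper subset $E$ of $\ZZ_g$ such that
$$ \sigma_{I_1}\sigma_{I_2}\cdots\sigma_{I_m}\ \leq\
   \omega^j\cdot\sigma_B^{\,m-1}\cdot\sigma_{B_E}, $$
and the two sides have the same degree modulo $n$. In particular, if $k$ and
$n$ are coprime, then the right-hand side is $\omega^j\sigma_B^{\,m}$, and it
depends only on $m$ and the degree.
\end{theorem}
\begin{proof}
It is enough to treat $m=2$, since we may then apply that case to
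$\sigma_{B_E}\sigma_{I_3}$, and so on. Apply moves~\eqref{equation_move} until
we reach a pair $(p,p')$ such that no translate of $p'$ crosses $p$.

Fix $r\geq1$, and consider two differences $u=p(i+r)-p(i)$ and
$u'=p'(i'+r)-p'(i')$. We claim that
\begin{equation}
|u-u'|\leq1.
\label{equation_gaps}
\end{equation}
Indeed, if $u\geq u'+2$, translate $p'$ so that its term of index $i'$ moves to
index $i$ and has the value $p(i)+1$. This translate lies below $p$ at index
$i+r$, so it crosses $p$. The case $u'\geq u+2$ is similar.

Over a period, both $u$ and $u'$ have average $rn/k$. Hence~\eqref{equation_gaps}
gives
$$ \lceil rn/k\rceil-1\ \leq\ u,\,u'\ \leq\ \lfloor rn/k\rfloor+1. $$
Thus $u$ and $u'$ are within distance $1$ of $rn/k$, and the distance is less
than $1$ unless $r$ is a multiple of $k/g$.

Now take $r=k/g$. If the differences $u$ are not constant, they take both
values $n/g\pm1$, and then~\eqref{equation_gaps} forces every $u'$ to equal
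$n/g$. After exchanging the names of $p$ and $p'$ if necessary, we may
therefore assume that $p'(i+k/g)=p'(i)+n/g$ for all $i$. It follows that any
two values of $\bar p'$ differ by less than $1$, and any two values of $\bar p$
differ by at most $1$.

Translate each sequence so that $\bar p$ and $\bar p'$ have maximum $0$,
attained at $i=0$. This changes the product by a power of $\omega$. Since
$-1<\bar p'\leq0$, we have $p'(i)=\lfloor in/k\rfloor$. Since
$-1\leq\bar p\leq0$, we have $p(i)=\lfloor in/k\rfloor$, except that $p(i)$ may
equal $in/k-1$ when $in/k$ is an integer. Hence the two sets are $B$ and $B_E$,
where $0\notin E$.
\end{proof}

\begin{corollary}
\label{corollary_fixed}
Let $\nu$ be a partition in the rectangle, let $e\in\{0,\ldots,g-1\}$ be the
residue of $|\nu|$ modulo $g$, and choose $j$ with
$jk\equiv e-g-|\nu| \pmod n$. Then
$$ \max_{\lambda,\mu}\ \langle\lambda,\mu,\nu\rangle
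   =\max_{|E|=e}\ \langle B+j,B_E,\nu\rangle. $$
If $e$ is $0$, $1$ or $g-1$, which is always the case for $g\leq3$, then all
sets $E$ give the same value. In this case a single pair $(\lambda,\mu)$ is
optimal for all $\nu$ of a given size.
\end{corollary}
\begin{proof}
Suppose that $\langle\lambda,\mu,\nu\rangle\neq0$. By
Theorem~\ref{theorem_main} it is at most $\langle B+j',B_E,\nu\rangle$ for some
$j'$ and some proper subset $E$. Equations~\eqref{equation_degree}
and~\eqref{equation_size} give $j'k\equiv|E|-g-|\nu|\pmod n$. Hence $|E|=e$ and
$j'\equiv j\pmod{n/g}$, so $B+j'=B+j$. For the last statement, note that
$\omega^{n/g}$ fixes $\sigma_B$ and takes $\sigma_{B_E}$ to $\sigma_{B_{E+1}}$.
Thus the product $\sigma_B\sigma_{B_E}$ does not change when $E$ is rotated.
\end{proof}

\begin{corollary}
\label{corollary_largest}
Assume that $g$ and $n/g$ are not both even. Then the largest Gromov--Witten
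invariant of $\Gr(k,n)$ is $\langle B+j,B,B\rangle$, where
$jk\equiv k(n-k)-3\deg B\pmod n$.
\end{corollary}
\begin{proof}
The invariant $\langle\lambda,\mu,\nu\rangle$ is the coefficient of the class
of the full rectangle in $\sigma_\lambda\sigma_\mu\sigma_\nu$. If it is
non-zero, then Theorem~\ref{theorem_main} bounds it by
$\langle B+j,B,B_E\rangle$, where $jk+3\deg B-|E|\equiv k(n-k)\pmod n$. Write
$k=gk'$ and $n-k=gl'$. By~\eqref{equation_size} we have
$$ \deg B=g\cdot\frac{gk'l'-k'-l'+1}{2}. $$
Since $k'$ and $l'$ are coprime, the numerator is even unless $g$ and $k'+l'$
are both even. Hence $g$ divides $\deg B$, and so $E$ is empty.
\end{proof}

\begin{example}
{\rm
For $\Gr(3,7)$ we have $B=\{0,2,4\}$, which is the partition $(2,1)$, and
$$ \sigma_{21}^2=\sigma_{42}+\sigma_{411}+\sigma_{33}
   +2\cdot\sigma_{321}+\sigma_{222}. $$
Every quantum product of two of the $35$ Schubert classes is bounded by one of
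the seven rotations of this element. The largest Gromov--Witten invariant is
therefore $2$.
}
\end{example}

\section{The descent polytope}
\label{section_descent}

Let $1\leq k\leq N$, and set $n=N+1$ and $l=n-k$. We compare the subsets
$S\subseteq[N-1]$ of size $k-1$ with
$$ D=B-\{0\}=\{\lfloor in/k\rfloor\ :\ 1\leq i\leq k-1\}. $$
Let $r_S$ be the skew Schur function of the ribbon with $N$ cells whose row
lengths have the partial sums $S$. The coefficient of $s_\nu$ in $r_S$ is the
number of standard Young tableaux of shape $\nu$ with descent set
$S$; see~\cite{Gessel}.

\begin{corollary}
\label{corollary_ribbon}
For every skew shape $\lambda/\mu$ with $N$ cells in the $k\times l$ rectangle,
the difference $r_D-s_{\lambda/\mu}$ is Schur positive. In particular,
$\beta(S)\leq\beta(D)$ whenever $|S|=k-1$.
\end{corollary}
\begin{proof}
Only partitions $\nu$ in the rectangle occur in $s_{\lambda/\mu}$, and the
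coefficient of $s_\nu$ is $\langle\mu,\lambda^\vee,\nu\rangle$. Apply
Corollary~\ref{corollary_fixed} with $|\nu|=n-1$, so that $e=g-1$ and $j=0$,
and take $E=\ZZ_g-\{0\}$. The non-zero parts of the partitions of $B$ and $B_E$
are among the numbers $\lfloor il/k\rfloor$ and $\lceil il/k\rceil-1$,
respectively, for $1\leq i<k$. The two sizes add up to $kl-N$, so $d=0$. Hence
$\langle B,B_E,\nu\rangle$ is the coefficient of $s_\nu$ in the skew Schur
function of the shape between the first partition and the complement of the
second.

The $i$th row of this shape, counted from the bottom, starts in column
$\lfloor(i-1)l/k\rfloor+1$. It ends in column $\lfloor il/k\rfloor+1$ for
$i<k$, and in column $l$ for $i=k$. This is the ribbon of $D$. The last
statement follows by comparing the coefficients of a squarefree monomial in
$r_S$ and $r_D$.
\end{proof}

A connected skew shape with $N$ cells and $k$ rows fits in the $k\times l$
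rectangle. Thus the corollary contains the inequality
of~\cite[Conjecture~1.3]{McNamara_van_Willigenburg}.

The descent polytope $\DP_S$ is the part of the cube $[0,1]^N$ on which
$x_i\geq x_{i+1}$ for $i\in S$ and $x_i\leq x_{i+1}$ for $i\notin S$. By
Corollary~\ref{corollary_ribbon}, its volume is maximized at $D$. We now prove
the same for its face numbers.

Following~\cite{Chebikin_Ehrenborg}, encode $S$ by the word $\vvv$ of length
$N-1$ that has the letter $\yyy$ in the positions of $S$ and $\xxx$ elsewhere.
Let $F_\vvv(t)=\sum_if_i(\DP_S)\cdot t^i$, let $\vvv^*$ be the reverse of
$\vvv$, and put $s=t+1$. Then $F_{\vvv^*}=F_\vvv$, and the recursion
in~\cite[Section~3]{Chebikin_Ehrenborg} states that
$F_\vvv=s+1+s^2(a_\vvv+b_\vvv)$. Here $a$ and $b$ vanish on the empty word, and
$$ a_{\yyy\vvv}=a_\vvv,\qquad b_{\xxx\vvv}=b_\vvv,\qquad
   a_{\xxx\vvv}=b_{\yyy\vvv}=s(a_\vvv+b_\vvv)+1. $$
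Order words lexicographically, after appending to each a symbol $\circ$ with
$\yyy<\circ<\xxx$. The next lemma is an analogue of the reversal inequality of
Motzkin and Straus for continuants~\cite{Motzkin_Straus}.

\begin{lemma}
\label{lemma_corner}
If $\uuu>\vvv$, then $F_{\uuu^*\yyy\xxx\vvv}-F_{\uuu^*\xxx\yyy\vvv}$ has
non-negative coefficients in $t$ and a positive constant term. If $\uuu<\vvv$,
the same holds for its negative.
\end{lemma}
\begin{proof}
Define the column vector $\phi_\vvv=(1,1)^T+(2s-1)(a_\vvv,b_\vvv)^T$ and the
matrices
$$ X=\begin{pmatrix}s&s\\0&1\end{pmatrix},\qquad
   Y=\begin{pmatrix}1&0\\s&s\end{pmatrix},\qquad
   G=\begin{pmatrix}s-1&s\\s&s-1\end{pmatrix}. $$
The recursion becomes $\phi_{\xxx\vvv}=X\phi_\vvv$ and
$\phi_{\yyy\vvv}=Y\phi_\vvv$. The matrices $GX$ and $GY$ are symmetric, and
$(1,1)G=(2s-1)(1,1)$. Hence
$(2s-1)(1,1)\phi_{\uuu^*\www}=\phi_\uuu^TG\phi_\www$ for all words $\www$.
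Moreover,
$$ G(YX-XY)=s(2s-1)\begin{pmatrix}0&1\\-1&0\end{pmatrix}. $$
The difference in the lemma is therefore
$s^3\det(\phi_\uuu,\phi_\vvv)/(2s-1)$, which is antisymmetric in $\uuu$ and
$\vvv$.

Let $\uuu>\vvv$. Since $\det X=\det Y=s$, we may remove a common prefix. Then
$\uuu$ is empty or starts with $\xxx$, the word $\vvv$ is empty or starts with
$\yyy$, and they are not both empty. We have
$$ \frac{\det(\phi_\uuu,\phi_\vvv)}{2s-1}
   =(a_\uuu-b_\uuu)\big(1+(2s-1)b_\vvv\big)
   +(b_\vvv-a_\vvv)\big(1+(2s-1)b_\uuu\big). $$
If $\uuu=\xxx\www$, then $a_\uuu-b_\uuu=sa_\www+tb_\www+1$. A symmetric formula
holds for $b_\vvv-a_\vvv$, and the lemma follows.
\end{proof}

Call a word \emph{stable} if it has no factorization $\uuu^*\xxx\yyy\vvv$ with
$\uuu>\vvv$ and no factorization $\uuu^*\yyy\xxx\vvv$ with $\uuu<\vvv$. This is
a finite form of Markoff's condition~\cite{Reutenauer}. It is preserved under
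reversal and under exchanging the two letters. Let $\ddd_{k,l}$ be the word of
the set $D$.

\begin{lemma}
\label{lemma_stable}
A stable word $\www$ with $k-1$ letters $\yyy$ and $l-1$ letters $\xxx$ is
$\ddd_{k,l}$ or its reverse.
\end{lemma}
\begin{proof}
We first show that neither $\circ\www\circ$ nor its reverse has a factor
$\gamma(\xxx\yyy)^i\delta$ with $i\geq1$ and symbols $\gamma>\delta$. Take such
a factor with $i$ minimal. Stability gives $i\geq2$. Either $\gamma=\xxx$ or
$\delta=\yyy$, and by reversing and exchanging letters we may assume that
$\gamma=\xxx$. Write the word as $\uuu^*\xxx\yyy\vvv$ at the first $\xxx\yyy$
of the factor. Then $\uuu$ starts with $\xxx$, the string $\vvv\circ$ starts
with $(\xxx\yyy)^{i-1}\delta$, and $\uuu\leq\vvv$. Hence $\uuu\circ$ starts
with $(\xxx\yyy)^{i'}\delta'$, where $1\leq i'<i$ and $\delta'\neq\xxx$. The
reversed word then contains $\xxx(\xxx\yyy)^{i'}\delta'$, contradicting
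minimality.

It follows that if $\www$ contains $\xxx\xxx$, then $\circ\www\circ$ contains
none of $\yyy\yyy$, $\yyy\circ$ and $\circ\yyy$. Otherwise the closest such
pair of occurrences would give a factor as above. In other words, the $k$ gaps
before, between and after the letters $\yyy$ are all non-empty. By symmetry, if
$\www$ contains $\yyy\yyy$, then $k>l$.

We now use induction on the length. The letters $\xxx$ of $\ddd_{k,l}$ are in
the complementary positions $\lceil in/l\rceil-1$ for $1\leq i<l$, so
exchanging the letters turns $\ddd_{k,l}$ into the reverse of $\ddd_{l,k}$.
Hence we may assume that $l\geq k$. If $\www$ does not contain $\xxx\xxx$, then
it alternates, we have $l\leq k+1$, and the statement is clear.

Otherwise $\www=\theta(\www')$, where $\theta$ inserts one $\xxx$ into each of
the $k$ gaps. The map $\theta$ preserves the order and commutes with reversal.
It satisfies
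$\theta(\uuu^*\xxx\yyy\vvv)=\theta(\uuu)^*\xxx\yyy\,\theta(\vvv)$, and likewise
for $\yyy\xxx$. Thus $\www'$ is stable, and by induction it is $\ddd_{k,l-k}$
or its reverse. Finally, $\theta$ moves the $i$th letter $\yyy$ by $i$
positions, so $\theta(\ddd_{k,l-k})=\ddd_{k,l}$.
\end{proof}

\begin{theorem}
\label{theorem_f_vector}
For every $S\subseteq[N-1]$ of size $k-1$ and every $i$, we have
$f_i(\DP_S)\leq f_i(\DP_D)$.
\end{theorem}
\begin{proof}
If the word of $S$ is not stable, then by Lemma~\ref{lemma_corner} we can
exchange two adjacent letters so that no face number decreases and the number
of vertices increases. Repeating this leads to a stable word, and
Lemma~\ref{lemma_stable} applies.
\end{proof}

\section{Concluding remarks}

Corollary~\ref{corollary_fixed} does not identify the best set $E$ when
$2\leq e\leq g-2$. For the same reason, Corollary~\ref{corollary_largest} omits
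the case where $g$ and $n/g$ are both even. There the largest invariant is
$\langle B+j,B,B_E\rangle$ for some $j$ and some $E$ of size $g/2$. Is the
product $\sigma_B\sigma_{B_E}$ always largest when $E$ is an interval of
$\ZZ_g$? The moves~\eqref{equation_move} cannot decide this, since none of them
applies to such a pair.

Our proof of Corollary~\ref{corollary_quantum} is geometric. Can it be proved
by an injection between combinatorial objects counted by the two sides? Which
of the further inequalities for Schur functions in~\cite{CCPS,Le_Nguyen} hold
for the quantum product?

In terms of $\mathfrak{sl}_k$, Theorem~\ref{theorem_main} says that fusion
multiplicities are largest near the center of the fundamental alcove. Is there
a similar theorem for the other simple Lie algebras?

Finally, the set $D$ maximizes both the volume and the $f$-vector of the
descent polytope among sets of its size. Does it also maximize the flag
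$f$-vector?

\newcommand{\journal}[6]{{\sc #1,} #2, {\it #3} {\bf #4} (#5), #6.}
\newcommand{\preprint}[3]{{\sc #1,} #2, preprint #3.}

\end{document}
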